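\documentclass[12pt, twoside, letterpaper]{amsart}
\usepackage{amsmath, amssymb, hyperref, geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{as}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathcal C}
\newcommand{\e}{\varepsilon}
\newcommand{\hX}{\widehat X}
\newcommand{\hY}{\widehat Y}
\newcommand{\hZ}{\widehat Z}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\ob}{\mathfrak a}

\begin{document}

\title[An iterative solution of the utility maximization problem]{An iterative solution of the expected utility maximization problem and its complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
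We solve the expected utility maximization problem constructively, in a general incomplete semimartingale model and under an arbitrary num\'eraire. The optimizer is the limit of a parameter-free iteration, each step of which is a myopic, logarithmic problem under a changed measure. If the relative risk aversion lies in $[c_1,c_2]$, every step contracts relative entropy by the factor $\max\{1/(1+c_1),c_2/(1+c_2)\}$, whatever the market. We then determine the cost of $\e$-optimal investment without short sales over $T\geq1/\e$ periods, in a non-Markovian market given by a simulator. The necessary and sufficient number of simulations is polynomial for the logarithmic utility, $T^{\Theta(\log\log(1/\e))}$ for power utilities, and $T^{\Theta(\log(1/\e))}$ for utilities with nonconstant relative risk aversion. It does not depend on the dimension of the state.
\end{abstract}

\maketitle

\section{Introduction}

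Optimal investment can be solved constructively in two classical situations. In a complete market, the martingale method of \cite{KLS} reduces it to one scalar equation and a hedging problem. For the logarithmic utility, the optimizer is the num\'eraire portfolio, which is found by a pointwise maximization in terms of the semimartingale characteristics, see \cite{GK03} and \cite{KK07}. For other preferences in an incomplete market, convex duality \cite{KS99} shows that an optimizer exists, and forward-backward systems \cite{HHIRZ} characterize it. Neither says how to find it.

One response is asymptotic analysis. Starting from a model whose solution is known, Mostovyi \cite{Mos20} perturbs the num\'eraire and builds strategies that are optimal up to the second order. Perturbations of the initial wealth and of the drift are treated in \cite{KS06}, \cite{LMZ}, and \cite{MS19}. Expansions of all orders are available for a special class of markets and utilities, see \cite{MSZ} and \cite{MZ26}. All of these results need a solved model nearby. Simulation methods such as \cite{BGSS} and \cite{HKW} do not, but their accuracy is assessed only after the fact. Two questions thus remain behind this literature. Can nearly optimal strategies be constructed in an arbitrary incomplete model, to any precision? And what does this cost?

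We answer both. First, we show that the problem is solved by iterating two operations: passing to the num\'eraire portfolio of a measure, and updating this measure state by state. The iteration converges for a general utility function (Theorem \ref{thmConv}). Under the bounds on relative risk aversion used in \cite{KS06} and \cite{Mos20}, it converges geometrically, at an explicit rate that does not depend on the market (Theorem \ref{thmRate}). The prices may jump and need not be sigma-bounded. The num\'eraire need not be tradable or close to a given one. Under a moment condition, $O(\log(1/\e))$ logarithmic problems, solved approximately, give an $\e$-optimal strategy (Theorem \ref{thmNear}).

Second, we turn the iteration into an algorithm for markets with $T$ trading dates and no short sales, about which nothing is known except how to simulate them. For fixed accuracy its cost is polynomial in $T$ and in the number of assets, and it does not depend on the state space (Theorem \ref{thmAlg}). We prove that this cost is optimal up to a constant in the exponent, for every utility of the above class with nonconstant relative risk aversion and a suitable initial capital. We also find the optimal cost for power utilities, which is strictly smaller, but still not polynomial (Theorem \ref{thmTri}). Thus the logarithm is the only one among these utilities that admits an algorithm polynomial in $T$ and $1/\e$.

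Several ideas below have earlier sources. That the optimal wealth is the num\'eraire portfolio under a suitable measure is classical, and it underlies \cite{KS06} and \cite{Mos20}. In logarithmic coordinates our iteration has the form of the Douglas--Rachford method \cite{LM79}, although the Hilbert space theory of that method does not apply. Relative entropy serves as a Lyapunov function for the algorithms of \cite{Ari72} and \cite{Cov84}, and for proportional response in Fisher markets, where \cite{CCT} obtains geometric rates for CES utilities. For power utilities we use policy iteration, whose relation to Newton's method goes back to \cite{PB79}. Convergence of policy iteration for controlled diffusions is studied in \cite{KSS}, \cite{PT24}, and, with applications to investment in factor models, in \cite{FSW} and \cite{HKJ}. We know of no earlier scheme that converges at a guaranteed rate for general utilities in general incomplete markets.

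On the side of complexity, sampling a scenario tree takes a time exponential in $T$, see \cite{SN05} and \cite{KMN}. The closest papers are \cite{GC18}, \cite{CCG}, and \cite{ZJ25}. They evaluate an iterative scheme recursively along the realized path only, and we borrow this device. The first two concern optimal stopping and packing. The third concerns sums of convex stage costs, and for Lipschitz costs it reaches a total error $\e T$ with $Te^{O(1/\e^2)}$ oracle calls. These results do not cover utility of terminal wealth, and they do not come with matching lower bounds.

Section \ref{secModel} describes the model. Section \ref{secConv} states the convergence theorems, section \ref{secNear} constructs nearly optimal wealth processes, and section \ref{secCompl} states the complexity theorems. The positive results are proved in section \ref{secProofs}. Section \ref{secCounter} contains the counterexamples that give the lower bounds.

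\section{Model}\label{secModel}

\subsection{Stock prices and the num\'eraire}
We work on a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,T]},\PP)$ that satisfies the usual conditions, with $\mathcal F_0$ trivial. There is a bank account with price $1$, and there are finitely many stocks with prices $\mathcal E(R^i)$, where $R$ is a semimartingale and $\Delta R^i>-1$. Let $\mathcal X$ be the set of nonnegative self-financing wealth processes that start at $1$. Terminal wealth is measured in units of a num\'eraire, whose terminal value $N$ is any strictly positive random variable. We put
$$\C:=\{\xi:\ 0\le\xi\le X_T/N\text{ for some }X\in\mathcal X\},\qquad \C(x):=x\C,\quad x>0.$$
If the num\'eraire is itself in $\mathcal X$, as the num\'eraires of \cite{Mos20} are, then $1\in\C$.

\subsection{Absence of arbitrage}
\begin{as}\label{asC}
The set $\C$ is convex, closed and bounded in probability, and has a strictly positive element.
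\end{as}
This follows from no unbounded profit with bounded risk, see \cite{KK07} and \cite{CCFM}. Portfolio constraints may be imposed, as long as Assumption \ref{asC} remains true.

Fix $x>0$. By \cite[Theorem 1.1]{Kar10}, for every strictly positive $Z\in\mathbb L^1$ there is a unique strictly positive $G(Z)\in\C(x)$ such that
\begin{equation}\label{numPort}
\E\left[Z\,\frac{X}{G(Z)}\right]\le\E[Z],\qquad X\in\C(x).
\end{equation}
It is the terminal value, in units of $N$, of the \emph{num\'eraire portfolio} for the measure with density $Z/\E[Z]$. The portfolio itself does not depend on $N$, and it is given explicitly by the characteristics of $R$ under this measure, see \cite[Theorem 3.15]{KK07}.

\subsection{Primal problem}
A utility function $U:(0,\infty)\to\mathbb R$ is strictly increasing, strictly concave, and continuously differentiable. We normalize it by $U(1)=0$ and $U'(1)=1$. The value function is
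$$u(x):=\sup_{X\in\C(x)}\E[U(X)],$$
where an expectation is $-\infty$ if its negative part is infinite.

\subsection{Technical assumptions}
The next assumption says that the problem is well posed.
\begin{as}\label{asOpt}
There is a strictly positive $\hX\in\C(x)$ such that, with $\hY:=U'(\hX)$ and $\hZ:=\hX\hY$,
$$\E[X\hY]\le\E[\hZ]<\infty,\qquad X\in\C(x).$$
\end{as}
This is the first-order condition for $\hX$, and it can be written as $\hX=G(\hZ)$. It is a standard conclusion of duality theory. For instance, it holds if $1\in\C$, $u(x)<\infty$, and $U$ satisfies Assumption \ref{asU} below, see \cite[Theorem 3.2]{KS99}. The measure $\widehat\Q$ with density $\hZ/\E[\hZ]$ is the measure $\mathbb R(x)$ of \cite{KS06} and \cite{Mos20}.

\begin{as}\label{asU}
There are constants $0<c_1\le c_2$ such that $z^{c_1}U'(z)$ is nonincreasing and $z^{c_2}U'(z)$ is nondecreasing in $z>0$.
\end{as}
For $U\in C^2$, this means that the relative risk aversion $A(z):=-zU''(z)/U'(z)$ takes values in $[c_1,c_2]$.

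\section{Convergence theorems}\label{secConv}

Let $Z_0\in\mathbb L^1$ be strictly positive. For $n\ge0$ we define
\begin{equation}\label{iter}
X_n:=G(Z_n),\qquad Y_n:=\frac{Z_n}{X_n},\qquad Z_{n+1}:=X_nU'(\xi_n),\quad\text{where}\quad\frac{\xi_n}{U'(\xi_n)}=\frac{X_n}{Y_n}.
\end{equation}
The last equation determines $\xi_n$, because $z\mapsto z/U'(z)$ is an increasing bijection of $(0,\infty)$. For $U'(z)=z^{-\gamma}$, the update is $Z_{n+1}=X_n^{1/(1+\gamma)}Y_n^{\gamma/(1+\gamma)}$. Note that the market enters only through $G$, and the preferences only through a scalar function.

With $\varphi(s):=e^s-1-s$, we measure the error by the relative entropy
$$D(Z):=\E\big[\hZ\log(\hZ/Z)-\hZ+Z\big]=\E\big[\hZ\varphi(\log(Z/\hZ))\big].$$

\begin{thm}\label{thmConv}
Let Assumptions \ref{asC} and \ref{asOpt} hold, and let $D(Z_0)<\infty$. Then the iteration \eqref{iter} is well defined, $D(Z_n)$ is nonincreasing, and
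$$X_n\to\hX,\qquad Y_n\to\hY\qquad\PP\text{-a.s.}$$
\end{thm}

The next theorem is the basis of everything that follows.

\begin{thm}\label{thmRate}
Suppose in addition that Assumption \ref{asU} holds, and put
$$\kappa:=\max\left\{\frac1{1+c_1},\frac{c_2}{1+c_2}\right\}\in\left[\tfrac12,1\right).$$
Then $D(Z_{n+1})\le\kappa D(Z_n)$, and
\begin{equation}\label{rate}
\E\big[\hZ\log(\hX/X_n)\big]+\E\big[\hZ\varphi(\log(Y_n/\hY))\big]\le\kappa^nD(Z_0).
\end{equation}
Moreover, $\E[\hZ\varphi(\log(X_n/\hX))]\le\E[\hZ\log(\hX/X_n)]$.
\end{thm}

\begin{rem}
If $x=1\in\C$ and $c_1\ge1$, then $D(1)\le c_2$. So, for $Z_0=1$, the right-hand side of \eqref{rate} is at most $c_2\kappa^n$ in every market. Indeed, on $\{\hX\ge1\}$ we have $\hZ\le1$, and the integrand $\hZ\log\hZ-\hZ+1$ is at most $1$. On $\{\hX<1\}$ it is at most $(c_2-1)\hY\hX\log(1/\hX)\le(c_2-1)\hY(1-\hX)$. Finally, $\E[\hY]\le\E[\hZ]$ gives $\E[\hY(1-\hX)^+]\le\E[\hY(\hX-1)^+]\le1$.
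\end{rem}

When $R$ is continuous and trading is unconstrained, a step of \eqref{iter} is one orthogonal decomposition. Write $R=R^c+\int d\langle R^c\rangle\lambda$, with $R^c$ a local martingale, and
$$\E[Z_n|\mathcal F_t]=\E[Z_n]\,\mathcal E(\zeta_n\cdot R^c+L_n)_t,$$
with $L_n$ a local martingale orthogonal to $R^c$. By Girsanov's theorem, the proportions of wealth that generate $X_n$ are $\pi_n=\lambda+\zeta_n$. Let $\widehat\pi$ be the optimal proportions.

\begin{cor}\label{corCont}
In this setting, under the assumptions of Theorem \ref{thmRate},
$$\E\left[\hZ\int_0^T(\pi_n-\widehat\pi)^\top d\langle R^c\rangle(\pi_n-\widehat\pi)\right]\le2\kappa^nD(Z_0).$$
\end{cor}

\section{Construction of nearly optimal wealth processes}\label{secNear}

To control the expected utility itself, we keep a small amount $\delta\le1/4$ in the num\'eraire and truncate the preferences. Let $U_\delta$ be the utility function that equals $U$ on $[\delta,1/\delta]$ and for which $zU_\delta'(z)$ is constant on $(0,\delta]$ and on $[1/\delta,\infty)$.

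We also allow the logarithmic problems to be solved approximately and with randomization. A \emph{randomized element} of $\C(x)$ is a measurable function of $\omega$ and of an independent seed that belongs to $\C(x)$ for every value of the seed. Expectations then include the seed. A step of \eqref{iter} is \emph{$\eta$-approximate} if, in place of $G(Z_n)$, it uses a strictly positive randomized element $X_n$ of $\C(x)$ with
\begin{equation}\label{approx}
\E[Z_nX/X_n]\le\E[Z_n]+\eta,\qquad X\in\C(x).
\end{equation}

\begin{thm}\label{thmNear}
Let Assumptions \ref{asC} and \ref{asU} hold, and let $1\in\C$. Suppose that $\sup_{X\in\C}\E[X^q]\le M$ for some $M\ge1$ and some $q\in(0,1]$ with $q>1-c_1$. Then there is a constant $C=C(c_1,c_2,q)$ with the following property. Given $\e\in(0,\frac12]$, put $\delta:=(\e/M)^C$, and run \eqref{iter} for the utility $U_\delta$ and the capital $1-\delta$, from $Z_0=1$, with $\delta^C$-approximate steps. Then
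$$\E[U(\delta+X_n)]\ge u(1)-\e,\qquad n\ge C\log(1/\delta).$$
\end{thm}

\section{Complexity theorems}\label{secCompl}

A \emph{discrete market} has $T$ periods and $d$ assets. Its states $\omega_1,\dots,\omega_T$ take values in standard Borel spaces and have arbitrary transition kernels. The gross returns $\rho_t\in(0,\infty)^d$ are measurable functions of $(\omega_1,\dots,\omega_t)$, and the first asset is the num\'eraire, so that $\rho_t^1=1$. A strategy chooses proportions $\pi_t$ in the simplex $\Delta\subset\mathbb R^d$ as a function of $(\omega_1,\dots,\omega_{t-1})$. Its wealth satisfies $X_0=1$ and $X_t=X_{t-1}\pi_t^\top\rho_t$. Bounded leverage can be included by listing leveraged portfolios with positive returns among the assets.

A \emph{simulator call} takes any history $(\omega_1,\dots,\omega_{t-1})$ and returns an independent draw of $(\omega_t,\rho_t)$ from its conditional law. An \emph{algorithm} observes the market as it evolves and, at each date, outputs $\pi_t$. It may use randomization and simulator calls, but it has no other access to the model. It is \emph{$\e$-optimal} if $\E[U(X_T)]\ge u(1)-\e$. Its cost is the largest total number of calls over the $T$ dates. When we also count operations, arithmetic with real numbers and evaluations of $U'$ and of the inverse of $z/U'(z)$ count as one operation each.

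\begin{thm}\label{thmAlg}
Let Assumption \ref{asU} hold. There is $C=C(c_1,c_2)$ such that, for all $T$, $d$, $M\ge1$, and $\e\in(0,\frac12]$, one algorithm is $\e$-optimal in every discrete market with $\sup_\pi\E[X_T]\le M$, and uses at most
$$(dTM/\e)^{C\log(M/\e)}$$
simulator calls and operations.
\end{thm}

For example, $M=e^\mu$ will do if all conditional expected returns are at most $1+\mu/T$.

To compare different utilities we use a smaller class of markets, which makes the lower bounds stronger. Put $r:=4+2c_2$, and write $\E_t$ for the expectation given the history up to $t$. Let $\mathcal M(T,d,M)$ consist of the discrete markets in which
\begin{equation}\label{mom}
\E_t\big[(X_T/X_t)^{r}\big]\le M\quad\text{and}\quad\E_t\big[(X_T/X_t)^{-r}\big]\le M
\end{equation}
for all dates, histories, and strategies. By Jensen's inequality, the same bound holds for every exponent in $[-r,r]$. Let $\mathcal K(T,\e)$ be the least cost of an algorithm that is $\e$-optimal in every market of $\mathcal M(T,d,M)$.

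\begin{thm}\label{thmTri}
Let $U\in C^2$ satisfy Assumption \ref{asU}. Fix $d\ge3$ and $M\ge M_0$, where $M_0$ depends only on $U$, $c_1$, and $c_2$. There are constants $c,C,\e_0>0$ such that the following holds for $\e\le\e_0$ and $T\ge1/\e$.
\begin{enumerate}
\item If $A\equiv1$, then $\mathcal K(T,\e)\le T^C$.
\item If $A\equiv\gamma\ne1$, then $T^{c\log\log(1/\e)}\le\mathcal K(T,\e)\le T^{C\log\log(1/\e)}$.
\item If $A$ is not constant on $[1,\infty)$, then $T^{c\log(1/\e)}\le\mathcal K(T,\e)\le T^{C\log(1/\e)}$.
\end{enumerate}
The lower bounds also hold for estimating $u(1)$ within $\e$ with probability $2/3$.
\end{thm}

Every utility with nonconstant $A$ falls under (3) once a small enough initial capital is taken as the unit of wealth.

\section{Proofs}\label{secProofs}

We will use the inequality
\begin{equation}\label{phiIneq}
|s|\le\varphi(s)+\sqrt{2\varphi(s)},\qquad s\in\mathbb R.
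\end{equation}
For $s\ge0$ it follows from $\varphi(s)\ge s^2/2$. For $s<0$ it follows from $|s|=\varphi(s)+1-e^s$ and $\varphi(s)=\int_s^0(1-e^t)dt\ge\int_s^0(1-e^t)e^tdt=(1-e^s)^2/2$.

\subsection{One step of the iteration}
\begin{lem}\label{lemStep}
Let Assumption \ref{asOpt} hold. Let $Z>0$ be integrable with $D(Z)<\infty$, and let $X>0$ be a randomized element of $\C(x)$ with $\E[Z\hX/X]\le\E[Z]+\eta$. Define $Y$, $\xi$, and $Z':=XU'(\xi)$ as in \eqref{iter}, and put $\sx:=\log(X/\hX)$ and $\sy:=\log(Y/\hY)$. Then
\begin{equation}\label{market}
\E[\hZ\varphi(\sx)]+\E[\hZ\varphi(\sy)]\le\E[-\hZ\sx]+\E[\hZ\varphi(\sy)]\le D(Z)+\eta.
\end{equation}
Moreover, $Z'\in\mathbb L^1$, and there is a random variable $\theta\in(0,1)$ such that
\begin{equation}\label{util}
\log(Z'/\hZ)=\theta\sx+(1-\theta)\sy.
\end{equation}
Under Assumption \ref{asU}, $\max(\theta,1-\theta)\le\kappa$, and so $D(Z')\le\kappa(D(Z)+\eta)$.
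\end{lem}

\begin{proof}
We have $\log(Z/\hZ)=\sx+\sy$ and $\varphi(\sx+\sy)=\varphi(\sx)+\varphi(\sy)+(e^\sx-1)(e^\sy-1)$. Also
$$\hZ(e^\sx-1)(e^\sy-1)=(\hZ-X\hY)+(Z-\hX Y),\qquad\hZ\varphi(\sx)+(\hZ-X\hY)=-\hZ\sx.$$
By Assumption \ref{asOpt} and Fubini's theorem, $\E[\hZ-X\hY]\ge0$. By hypothesis, $\E[Z-\hX Y]\ge-\eta$. Both differences are integrable, and \eqref{market} follows by taking expectations.

Next, put $\mu:=\log(\xi/\hX)$ and $\nu:=-\log(U'(\xi)/\hY)$. These have the same sign, since $U'$ is strictly decreasing. The definition of $\xi$ gives $\mu+\nu=\sx-\sy$. Hence
\begin{equation}\label{munu}
\mu=\theta(\sx-\sy),\qquad\nu=(1-\theta)(\sx-\sy)
\end{equation}
for some $\theta\in(0,1)$, where we take $\theta=1/2$ if $\sx=\sy$. As $Z'=\xi Y$, we get $\log(Z'/\hZ)=\mu+\sy$, which is \eqref{util}. In particular, $Z'\le\max(X\hY,\hX Y)\in\mathbb L^1$.

Under Assumption \ref{asU}, $\nu/\mu\in[c_1,c_2]$ whenever $\mu\ne0$. Thus $\theta\le1/(1+c_1)$ and $1-\theta\le c_2/(1+c_2)$ there. Since $\varphi$ is convex and nonnegative, $\varphi(\log(Z'/\hZ))\le\kappa(\varphi(\sx)+\varphi(\sy))$. It remains to apply \eqref{market}.
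\end{proof}

\subsection{Proofs of the assertions from sections \ref{secConv} and \ref{secNear}}
\begin{proof}[Proof of Theorems \ref{thmConv} and \ref{thmRate}]
By \eqref{numPort}, Lemma \ref{lemStep} applies at every step with $\eta=0$. This proves Theorem \ref{thmRate}. Without Assumption \ref{asU}, \eqref{market}, \eqref{util}, and the convexity of $\varphi$ give
$$D(Z_n)-D(Z_{n+1})\ge\E\big[\hZ\big((1-\theta_n)\varphi(\sx_n)+\theta_n\varphi(\sy_n)\big)\big].$$
The right-hand sides are therefore summable. So, almost surely, $(1-\theta_n)\varphi(\sx_n)\to0$ and $\theta_n\varphi(\sy_n)\to0$. By \eqref{phiIneq},
$$(1-\theta_n)\sx_n\to0\quad\text{and}\quad\theta_n\sy_n\to0.$$
Fix such an $\omega$. Since $U'$ is continuous and strictly decreasing, $\mu_n\to0$ along a subsequence if and only if $\nu_n\to0$ along it.

Along the indices with $\theta_n\ge1/2$, we have $\sy_n\to0$, and then $\nu_n\to0$ by \eqref{munu}. Along the remaining indices, we have $\sx_n\to0$, and then $\mu_n\to0$. In both cases $\sx_n-\sy_n=\mu_n+\nu_n\to0$. Hence $\sx_n\to0$ and $\sy_n\to0$.
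\end{proof}

\begin{proof}[Proof of Corollary \ref{corCont}]
Under $\widehat\Q$, the process $\widehat R:=R-\int d\langle R^c\rangle\widehat\pi$ is a continuous local martingale, and $X_n/\hX=\mathcal E(L)_T$ with $L:=(\pi_n-\widehat\pi)\cdot\widehat R$. If the stopping time $\tau$ makes $L$ and $\langle L\rangle$ bounded, then
$$\tfrac12\E^{\widehat\Q}[\langle L\rangle_\tau]=\E^{\widehat\Q}[-\log\mathcal E(L)_\tau]\le\E^{\widehat\Q}[-\log\mathcal E(L)_T],$$
by the supermartingale property and Jensen's inequality. Let $\tau\uparrow T$ and use \eqref{rate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmNear}]
Put $b:=\max(1,c_2)$ and $B:=\delta^{-b}$. Then $zU_\delta'(z)\in[1/B,B]$ for all $z$. Also, $U_\delta$ satisfies Assumption \ref{asU} with the constants $\min(c_1,1)$ and $\max(c_2,1)$, which give the same $\kappa$.

\emph{Step 1: the truncated problem.} Since $U_\delta(z)\le B\log^+z$, the positive parts of $U_\delta(X)$, $X\in\C$, are uniformly integrable. By Koml\'os' lemma and Assumption \ref{asC}, $\E[U_\delta(\cdot)]$ has a maximizer $\hX>0$ in $\C(1-\delta)$. For $X\in\C(1-\delta)$ and $s\le1/2$, the quotients $(U_\delta(\hX+s(X-\hX))-U_\delta(\hX))/s$ are at least $-2B\log2$, and they increase as $s\downarrow0$. Monotone convergence gives Assumption \ref{asOpt} for $U_\delta$, with $\hZ\in[1/B,B]$.

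Consequently $D(1)\le\E[(\hZ-1)^2]\le B^2$. With $\eta=\delta^C$, Lemma \ref{lemStep} and induction yield
$$\E[\varphi(\sx_n)]\le B\big(D(Z_n)+\eta\big)\le B\left(\kappa^nB^2+\frac{\eta}{1-\kappa}\right).$$
We also have $|U_\delta(\hX)-U_\delta(X_n)|\le B|\sx_n|$. By \eqref{phiIneq}, if $C$ is large and $n\ge C\log(1/\delta)$, then
\begin{equation}\label{truncLoss}
\E[U_\delta(\hX)]-\E[U_\delta(X_n)]\le\delta.
\end{equation}

\emph{Step 2: the original problem.} On $[1/\delta,\infty)$, both $U'(z)$ and $U_\delta'(z)$ are at most $\delta^{c_1}(\delta z)^{q-1}$. Hence, with $a:=c_1+q-1>0$,
$$|U(z)-U_\delta(z)|\le\delta^az^q/q,\qquad z\ge\delta.$$
If $X\in\C(1-2\delta)$, then $\delta+X\in\C(1-\delta)$. Therefore
$$u(1-2\delta)\le\E[U_\delta(\hX)]+\delta^aM/q,\qquad\E[U(\delta+X_n)]\ge\E[U_\delta(X_n)]-\delta^aM/q.$$
Further, $u$ is concave, $u(1)\le M/q$, and $u(1/2)\ge U(1/2)\ge-2^{c_2}$. So $u(1)-u(1-2\delta)\le4\delta(M/q+2^{c_2})$. Together with \eqref{truncLoss}, this gives
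$$u(1)-\E[U(\delta+X_n)]\le4\delta(M/q+2^{c_2})+2\delta^aM/q+\delta,$$
which is at most $\e$ for large $C$.
\end{proof}

\subsection{Proof of Theorem \ref{thmAlg} and of the upper bounds in (1) and (3)}
We first solve a one-period problem from samples, by the online gradient method of \cite{Zin03}.

\begin{lem}\label{lemOne}
Let $p<1$, $H\ge1$, and $\beta\in(0,\frac12]$. Let $Z>0$ and $\rho\in(0,\infty)^d$ be random, with
$$\E[Z^2(\pi^\top\rho)^{2p}]\le H^2\quad\text{and}\quad\E[Z(\pi^\top\rho)^p]\ge1/H,\qquad\pi\in\Delta.$$
From $J:=\lceil2H^4d^2/\beta^4\rceil$ independent copies of $(Z,\rho)$ one can compute a random $\pi\in\Delta$, independent of $(Z,\rho)$, such that
$$\E\big[Z(\pi^\top\rho)^{p-1}\,\pi_*^\top\rho\big]\le e^{3\beta}\,\E\big[Z(\pi^\top\rho)^p\big],\qquad\pi_*\in\Delta.$$
\end{lem}

\begin{proof}
Let $\Delta_\beta$ be the set of $\pi\in\Delta$ with all coordinates at least $\beta/d$, and take $\pi_1\in\Delta_\beta$. Using the $j$-th copy $(Z_j,\rho_j)$, put $g_j:=Z_j(\pi_j^\top\rho_j)^{p-1}\rho_j$. Let $\pi_{j+1}$ be the Euclidean projection of $\pi_j+sg_j$ on $\Delta_\beta$, where $s:=\beta\sqrt{2/J}/(Hd)$. As $|\rho_j|\le(d/\beta)\pi_j^\top\rho_j$, we have $\E[|g_j|^2]\le(Hd/\beta)^2$.

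For $\pi_\circ\in\Delta_\beta$, sum the inequalities
$$|\pi_{j+1}-\pi_\circ|^2\le|\pi_j-\pi_\circ|^2-2s\,g_j^\top(\pi_\circ-\pi_j)+s^2|g_j|^2.$$
Since $|\pi_1-\pi_\circ|^2\le2$, we obtain
$$\frac1J\sum_{j=1}^J\E[g_j^\top(\pi_\circ-\pi_j)]\le\frac{Hd}\beta\sqrt{\frac2J}\le\frac\beta H.$$
Let $\pi$ be chosen uniformly among $\pi_1,\dots,\pi_J$. The last bound implies
$$\E[Z(\pi^\top\rho)^{p-1}\pi_\circ^\top\rho]\le(1+\beta)\E[Z(\pi^\top\rho)^p].$$
Take $\pi_\circ=(1-\beta)\pi_*+(\beta/d)(1,\dots,1)^\top$, and use $(1+\beta)/(1-\beta)\le e^{3\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmAlg}]
A discrete market satisfies Assumption \ref{asC}. Indeed, the amounts invested in the assets obey linear constraints and are dominated by one finite random variable, so closedness follows from Koml\'os' lemma. We implement Theorem \ref{thmNear} with $q=1$, keeping the notation $\delta$ and $B$ from its proof.

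The identity $Z_{n+1}^2=Z_n\,\xi_nU_\delta'(\xi_n)$ shows that $Z_n\in[1/B,B]$ for all $n$. Also, $Z_n$ is a known function of the terminal wealths $X_0,\dots,X_{n-1}$. We now define, by induction on $n$, a strategy of \emph{level} $n$, with proportions $\pi_{n,t}$, wealth $X_{n,t}$, and $X_n=X_{n,T}$.

At date $t$, start from the observed history and from the current wealths $X_{j,t-1}$, $j<n$. Simulate $J$ independent continuations up to $T$ of the market, together with the strategies of levels $0,\dots,n-1$, using fresh randomness. This gives $J$ copies of $(Z_n,\rho_t)$. Let $\pi_{n,t}$ be the output of Lemma \ref{lemOne}, with $p=0$ and $H=B$.

Let $\mathcal G_t$ be generated by the market and by all the seeds used up to date $t$. The copies above have the conditional law of $(Z_n,\rho_t)$ given $\mathcal G_{t-1}$. Since $Z_n$ does not involve the seeds of level $n$, the vector $\pi_{n,t}$ is conditionally independent of $(Z_n,\rho_t)$ given $\mathcal G_{t-1}$. Let $X$ be the wealth of any nonrandomized strategy with capital $1-\delta$, and put $V_t:=X_t/X_{n,t}$. Lemma \ref{lemOne} gives
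$$\E[Z_nV_t|\mathcal G_{t-1}]\le e^{3\beta}V_{t-1}\E[Z_n|\mathcal G_{t-1}].$$
Hence $\E[Z_nV_T]\le e^{3\beta T}\E[Z_n]$. For $\beta:=\delta^C/(6BT)$ this implies \eqref{approx} with $\eta=\delta^C$. By Theorem \ref{thmNear}, holding $\delta$ in the first asset and following the strategy of level $n=O(\log(M/\e))$ with the rest is $\e$-optimal.

Let $k_n$ be the number of calls needed to run the levels $0,\dots,n$ along one path, with $k_{-1}=0$. Then $k_n\le k_{n-1}+TJ(T+k_{n-1})$, and so
\begin{equation}\label{cost}
k_n+T\le T(1+TJ)^{n+1}.
\end{equation}
Here $J$ is polynomial in $dTM/\e$. The number of operations exceeds the bound in \eqref{cost} by a factor polynomial in $d$, $T$, and $n$.
\end{proof}

This also proves the upper bound in Theorem \ref{thmTri}(3). For (1), use only level $0$, with capital $1$, $H=1$, and $\beta=\e/(3T)$. Then $\E[\log V_T]\le\log\E[V_T]\le\e$ for every competing strategy, and the cost is polynomial.

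\subsection{Proof of the upper bound in Theorem \ref{thmTri}(2)}
Let $U(z)=(z^p-1)/p$ with $p=1-\gamma\ne0$, and let $\sigma$ be the sign of $p$. We consider strategies for which $\pi_t$ depends on the history and on an independent seed used only at date $t$. For such a strategy put
$$L_t:=\E_t[(X_T/X_t)^p],$$
a function of the history. Let $\widehat L_t$ be the supremum of this quantity over all strategies if $p>0$, and the infimum if $p<0$. By \eqref{mom}, both lie in $[1/M,M]$. Put $e_t:=\sigma\log(\widehat L_t/L_t)\ge0$, and let $s$ be the supremum of $e_t$ over all dates and histories.

We define an improved strategy $\pi'$. At date $t$, apply Lemma \ref{lemOne} to $\rho_t$ and $Z=(X_T/X_t)^p$, which is sampled by running $\pi$ from $t$ on. By \eqref{mom}, we may take $H=M$. Primes will refer to $\pi'$, and $\eta:=3\beta T|p|$.

\begin{lem}\label{lemPI}
There is a continuous nondecreasing function $F$ on $[0,\infty)$, with $F(s)<s$ for $s>0$, and there are $C,s_*>0$, all depending only on $\gamma$ and $M$, such that
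$$s'\le F(s)+\eta,\qquad\text{and}\qquad s'\le C(s+\eta)^2+\eta\quad\text{if }s+\eta\le s_*.$$
\end{lem}

\begin{proof}
Every history is the root of a market that satisfies \eqref{mom}, so it is enough to bound $e_0'$.

\emph{Step 1: a change of measure.} Put $K_{t-1}:=\E_{t-1}[L_t(\pi_t'^\top\rho_t)^p]$, and define a probability on the space of the market and the seeds of $\pi'$ by
$$\frac{d\Q}{d\PP}:=\prod_{t=1}^T\frac{L_t(\pi_t'^\top\rho_t)^p}{K_{t-1}}=\frac{(X_T')^p}{L_0\Gamma},\qquad\Gamma:=\prod_{t=1}^T\frac{K_{t-1}}{L_{t-1}}.$$
Conditional expectations under $\Q$ include the past seeds. Lemma \ref{lemOne} says that
\begin{equation}\label{foc}
\E^\Q_{t-1}\big[\pi_*^\top\rho_t/\pi_t'^\top\rho_t\big]\le e^{3\beta},\qquad\pi_*\in\Delta.
\end{equation}
The ratio $L_{t-1}/K_{t-1}$ is an average of $\E_{t-1}^\Q[(\pi_*^\top\rho_t/\pi_t'^\top\rho_t)^p]$, with $\pi_*$ distributed as $\pi_t$. So \eqref{foc} and Jensen's inequality give
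$$a_t:=\sigma\log(K_{t-1}/L_{t-1})+3\beta|p|\ge0.$$
The process $\Lambda_t:=a_1+\dots+a_t$ is predictable and nondecreasing, and $\Gamma=e^{\sigma(\Lambda_T-\eta)}$. Moreover,
$$\ell_t:=\E_t^\Q\big[e^{\sigma(\Lambda_T-\Lambda_t)}\big]=e^{3\beta p(T-t)}L_t'/L_t.$$
In particular,
\begin{equation}\label{gain}
0\le\sigma\log\ell_t\le s+\eta,\qquad e_0'=e_0-\sigma\log\E^\Q[e^{\sigma\Lambda_T}]+\eta.
\end{equation}
Let $X^*$ be the wealth of any strategy, and put $V:=X_T^*/X_T'$. Then $\E^\Q[V]\le e^{3\beta T}$ by \eqref{foc}, and $\E[(X_T^*)^p]=L_0\E^\Q[\Gamma V^p]$. H\"older's inequality, or its reverse form if $p<0$, gives
$$\sigma\log\E^\Q[\Gamma V^p]\le\sigma\gamma\log\E^\Q[\Gamma^{1/\gamma}]+|p|\log\E^\Q[V].$$
Optimizing over $X^*$, we get
\begin{equation}\label{gap}
e_0\le\sigma\gamma\log\E^\Q[e^{\sigma\Lambda_T/\gamma}].
\end{equation}

\emph{Step 2: the global bound.} If $p<0$, then $\gamma>1$ and $e^{-\Lambda_T/\gamma}\ge e^{-\Lambda_T}$. So \eqref{gain} and \eqref{gap} give $e_0'\le(1-1/\gamma)e_0+\eta$, and we take $F(s)=(1-1/\gamma)s$.

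If $p>0$, then $\E^\Q[V^p]\le e^\eta$, and the Cauchy--Schwarz inequality yields
$$\E^\Q[\Gamma V^p]\le1+e^{-\eta}\E^\Q[(e^{\Lambda_T}-1)V^p]\le1+(\ell_0-1)^{1/2}\,\E^\Q[\Gamma V^{2p}]^{1/2}.$$
Here $\E^\Q[\Gamma V^{2p}]=\E[(X_T^*)^{2p}(X_T')^{-p}]/L_0\le M^2$ by \eqref{mom}. Thus $e_0\le M(\ell_0-1)^{1/2}$. By \eqref{gain}, we can take $F(s)=s-\log(1+s^2/M^2)$.

\emph{Step 3: the local bound.} Put $w:=e^{s+\eta}-1$. We claim that $\E_t^\Q[\Lambda_T-\Lambda_t]\le w$ for all $t$. For $p>0$, this follows from \eqref{gain} and $z\le e^z-1$. For $p<0$, we have $\E^\Q_{t-1}[\ell_t-\ell_{t-1}]=(e^{a_t}-1)\ell_{t-1}\ge a_te^{-s-\eta}$. Summing and using $\ell_T-\ell_t\le1-e^{-s-\eta}$ proves the claim.

For $k\ge2$ we have $\Lambda_T^k\le k\sum_t(\Lambda_t^{k-1}-\Lambda_{t-1}^{k-1})(\Lambda_T-\Lambda_{t-1})$. Since $\Lambda$ is predictable, we obtain the energy inequalities $\E^\Q[\Lambda_T^k]\le k!\,w^k$. Therefore
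$$z\E^\Q[\Lambda_T]\le\log\E^\Q[e^{z\Lambda_T}]\le z\E^\Q[\Lambda_T]+2z^2w^2,\qquad|z|w\le\tfrac12.$$
Insert this in \eqref{gain} and \eqref{gap}. The terms linear in $\Lambda_T$ cancel, and $e_0'\le2\max(1,1/\gamma)w^2+\eta$ whenever $w\le\min(1,\gamma)/2$.
\end{proof}

Start from the strategy that holds only the first asset, for which $s\le\log M$. Choose $\beta$ so that $\eta$ is a small multiple of $\e$, and improve the strategy repeatedly. By the first bound of Lemma \ref{lemPI}, after a number of steps that depends only on $\gamma$ and $M$, the quantity $v:=2C(s+\eta)$ is at most $\min(1/2,2Cs_*)$. From then on, the second bound gives $v'\le\max(v^2,8C\eta)$. So $s\le4\eta$ after $O(\log\log(1/\e))$ further steps. The loss of utility is then $|L_0-\widehat L_0|/|p|\le\e$. The cost obeys \eqref{cost} with $n=O(\log\log(1/\e))$ and $J$ polynomial in $T/\e$. This proves the upper bound in (2).\qed

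\section{Counterexamples}\label{secCounter}

We now prove the lower bounds in Theorem \ref{thmTri}. We construct two families of markets, of types $+$ and $-$, that differ in whether a hidden random walk can be hedged. We then nest the construction $k$ times. Each level multiplies the cost of telling the types apart by a power of $T$. At each level, the difference of the marginal values loses only a constant factor in case (3), and is squared in case (2).

All markets here are finite trees with the num\'eraire and two stocks. Any further assets copy the num\'eraire, and short branches are padded with periods in which all returns equal $1$. The \emph{marginal value} of a market is the derivative of its value function. The constants $c,C>0$ may change from line to line, and they do not depend on $k$, $m$, $T$, or $\e$.

Let $\mathcal U$ be the class of positive functions $f$ such that $z^{c_1}f(z)$ is nonincreasing and $z^{c_2}f(z)$ is nondecreasing. Each $f\in\mathcal U$ is a decreasing bijection of $(0,\infty)$, with $|f'(z)|\le c_2f(z)/z$ a.e. The class is stable under rescaling of the argument and under positive linear combinations. It is also stable under averaging of inverse functions, since $f\in\mathcal U$ if and only if $y^{1/c_2}f^{-1}(y)$ is nonincreasing and $y^{1/c_1}f^{-1}(y)$ is nondecreasing.

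\subsection{A terminal market}
In case (2), the terminal market has no trading, and its marginal value is $f_*:=U'$. In case (3) we need a marginal value with a kink. It comes from a constraint that starts to bind, as in \cite[Example 3]{KS06} and \cite{MSZ}.

\begin{lem}\label{lemKink}
In case (3), there is a two-period market with marginal value $f_*\in\mathcal U$, and there are $r_0\in(0,1)$ and $0<b_+<b_-$, such that
$$-f_*'\ge b_-\ \text{ on }[1-r_0,1),\qquad-f_*'\le b_+\ \text{ on }(1,1+r_0].$$
\end{lem}

\begin{proof}
Choose $a_1,a_2\ge1$ with $A_1:=A(a_1)<A_2:=A(a_2)$. The first period has two outcomes $i=1,2$, with probabilities $q_i$ proportional to $1/(a_iU'(a_i))$. Both stocks return $3/2$ in the first outcome and $1/2$ in the second. In the second period, both stocks return $a_i$ for sure. The value function is
$$\max_{0\le h\le z/2}\big\{q_1U(a_1(z+h))+q_2U(a_2(z-h))\big\}.$$
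Put $g_i(z):=q_ia_iU'(a_iz)$, so that $g_1(1)=g_2(1)=:g$. According to whether the maximizer is $0$, interior, or $z/2$, the marginal value equals
$$g_1+g_2,\qquad2\left(\tfrac12g_1^{-1}+\tfrac12g_2^{-1}\right)^{-1},\qquad\text{or}\qquad\tfrac32g_1(\tfrac32\,\cdot)+\tfrac12g_2(\tfrac12\,\cdot).$$
So $f_*$ is a continuous selection from three $C^1$ members of $\mathcal U$, and hence $f_*\in\mathcal U$.

The derivative of $\log(g_1/g_2)$ at $1$ is $A_2-A_1>0$. Thus the first formula holds just to the left of $1$, and the second just to the right. This gives
$$-f_*'(1-)=g(A_1+A_2)>\frac{4gA_1A_2}{A_1+A_2}=-f_*'(1+).\qedhere$$
\end{proof}

\subsection{The nested markets}
Fix an integer $m$ so large that $h:=1/(c_1m)\le1/2$. Let $\vartheta\in(0,\frac12]$ be a small constant, chosen below independently of $m$ and $k$. Fix also $a>1$ with $aU'(a)\ne1$, which is possible in cases (2) and (3).

A market of \emph{level} $0$ has one period, in which both stocks return $a$ (type $+$) or $1$ (type $-$) for sure. A market of level $k\ge1$ is built as follows.
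\begin{itemize}
\item It starts with a block of $m^2$ periods. The states $(\alpha_t,\beta_t)$ are independent and uniform on $\{-1,1\}^2$, and the stocks return $1+h\alpha_t$ and $1-h\alpha_t$.
\item Each node $v$ of the block carries a sign $e(v)$. A walk $S$ starts at $0$. From the node $v$ it moves by $e(v)\alpha_t$ in type $+$, and by $e(v)\beta_t$ in type $-$. Put $\chi:=\max(-1,\min(S_{m^2}/m,1))$.
\item After the block comes one period with all returns equal to $1$. With probability $1-\vartheta$ it leads to the terminal market. With probability $\vartheta/(4m)$ each, it leads to one of $4m$ markets of level $k-1$. Exactly $m(2+\chi)$ of these have type $+$.
\end{itemize}
The signs, the positions of the submarkets of type $+$, and the corresponding data inside the submarkets are \emph{hidden}. We draw them uniformly and independently, and denote the resulting laws on markets by $P_k^\pm$. The tree and its transition probabilities do not depend on the type or on the hidden data. Neither do the returns, except in the submarkets of level $0$. There are at most $k(m^2+1)+2$ periods.

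These markets satisfy \eqref{mom} with a constant independent of $k$ and $m$. Indeed, let $M_*$ be a valid constant for the terminal market and for level $0$. In a period of a block, every portfolio returns $1+z\alpha_t$ with $|z|\le h$, and $\E[(1+z\alpha_t)^{\pm r}]\le1+Ch^2$. So a block contributes a factor of at most some constant $C_0\ge1$. If $\vartheta C_0\le1/2$, induction shows that $2C_0M_*$ is valid at every level. We put $M_0:=2^{r+1}C_0M_*$.

\subsection{The values of the two types}
\begin{lem}\label{lemSignal}
For small enough $\vartheta$, the value function $u_k^\pm$ of a market of level $k$ depends only on its type, and its derivative $f_k^\pm$ belongs to $\mathcal U$. Moreover, there is $z_k\in[1,2]$ such that
$$|u_k^+(z_k)-u_k^-(z_k)|\ge\begin{cases}\exp(-C2^k)&\text{in case (2)},\\ \exp(-C(k+1))&\text{in case (3)}.\end{cases}$$
\end{lem}

\begin{proof}
\emph{Step 1: a recursion.} We have $f_0^-=U'$ and $f_0^+=aU'(a\,\cdot)$. Let $k\ge1$. By induction, the marginal value at the end of the block is
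$$F_\chi:=(1-\vartheta)f_*+\vartheta\left(\tfrac{2+\chi}4f_{k-1}^++\tfrac{2-\chi}4f_{k-1}^-\right)\in\mathcal U.$$
Let $I_\chi$ be its inverse. In both types, $S$ is a simple random walk, whatever the signs are, so $\chi$ has a fixed symmetric law. The Paley--Zygmund inequality gives $\PP[|\chi|\ge1/2]\ge3/16$. We claim that
\begin{equation}\label{rec}
f_k^-=F_0,\qquad(f_k^+)^{-1}=\E[I_\chi].
\end{equation}

In type $-$, the sequence $(\alpha_t)$ is independent of $S$. So every wealth process is a martingale during the block, even conditionally on $S$. By Jensen's inequality it is optimal not to trade, and $f_k^-=\E[F_\chi]=F_0$.

In type $+$, wealth is again a martingale. Among all payoffs with mean $z$, the best one is $I_\chi(y)$, where $\E[I_\chi(y)]=z$. We check that it can be attained. Since $|\partial_\chi\log F_\chi|\le1$ and $F_\chi\in\mathcal U$, the logarithm of this payoff is an $h$-Lipschitz function of $S_{m^2}$. The same is then true of the logarithm of its conditional expectation, as a function of $S_t$. Hence the one-period returns of this martingale have the form $1+z'\alpha_t$ with $z'$ predictable and $|z'|\le\tanh h\le h$. They are attained by portfolios of the two stocks. This proves \eqref{rec}, and with it the first assertion.

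By \eqref{rec} and induction, all the numbers $F_\chi(1)$ and $f_k^\pm(1)$ lie in the smallest interval $[\underline f,\overline f]$ that contains $f_*(1)$, $f_0^+(1)$, and $f_0^-(1)$. In particular, $|(f_k^\pm)'|\le c_2\overline f$ on $[1,\infty)$. Put
$$s_k:=|f_k^+(1)-f_k^-(1)|,\qquad y:=F_0(1)=f_k^-(1),\qquad w:=\vartheta|\chi|s_{k-1}/4.$$
Then $s_0>0$, and the numbers $F_\chi(1)$ and $F_{-\chi}(1)$ are $y+w$ and $y-w$, in some order.

\emph{Step 2: case (2).} All marginal values are multiples of $z^{-\gamma}$, so \eqref{rec} gives
$$f_k^+(1)^{1/\gamma}=\tfrac12\E\big[(y+w)^{1/\gamma}+(y-w)^{1/\gamma}\big].$$
The second derivative of $z^{1/\gamma}$ is bounded away from zero on $[\underline f,\overline f]$. Thus $s_k\ge c\,\E[w^2]\ge cs_{k-1}^2$, and $s_k\ge\exp(-C2^k)$.

\emph{Step 3: case (3).} By Lemma \ref{lemKink},
$$-F_\chi'\le b_+':=b_++\vartheta c_2\overline f\ \text{ on }(1,1+r_0],\qquad-F_\chi'\ge b_-':=(1-\vartheta)b_-\ \text{ on }[1-r_0,1).$$
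Choose $\vartheta$ so small that $b_+'<b_-'$ and $\vartheta\overline f/4\le r_0b_+$. Then $w/b_\pm'\le r_0$. One of $I_\chi(y)$ and $I_{-\chi}(y)$ is at least $1+w/b_+'$, and the other is at least $1-w/b_-'$. By the symmetry of $\chi$,
$$\E[I_\chi(y)]\ge1+\tfrac12\left(1/b_+'-1/b_-'\right)\E[w]\ge1+cs_{k-1}.$$
Since $f_k^+\in\mathcal U$, \eqref{rec} gives $f_k^+(1)\ge(1+cs_{k-1})^{c_1}y$. As $s_{k-1}\le\overline f$ and $y\ge\underline f$, we get $s_k\ge cs_{k-1}$. So $s_k\ge\exp(-C(k+1))$.

\emph{Step 4: values.} Put $\delta:=s_k/(4(1+c_2)\overline f)\le1$. On $[1,1+\delta]$, the difference $f_k^+-f_k^-$ keeps its sign and has modulus at least $s_k/2$. Hence $|u_k^+-u_k^-|\ge\delta s_k/4$ at $1$ or at $1+\delta$.
\end{proof}

\subsection{The two types are hard to tell apart}
An \emph{observation} $\ob$ is a set of submarkets of level $0$, together with a prescribed type for each of them. Let $|\ob|$ be the size of this set, and let $P_k^\pm(\ob)$ be the probability that the market agrees with $\ob$.

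\begin{lem}\label{lemHide}
For every observation $\ob$,
$$|P_k^+(\ob)-P_k^-(\ob)|\le|\ob|\,(20/m)^k\,\big(P_k^+(\ob)+P_k^-(\ob)\big).$$
\end{lem}

\begin{proof}
Let $t(\ob)$ be the ratio of $P_k^+(\ob)-P_k^-(\ob)$ to $P_k^+(\ob)+P_k^-(\ob)$, with $0/0:=0$. The case $k=0$ is clear. For $k\ge1$, let $i$ run over the submarkets of level $k-1$, and let $\ob_i$ be the part of $\ob$ that lies in $i$. Put $t_i:=t(\ob_i)$ and $\tau:=\sum_i|t_i|$. By induction, it is enough to prove that $|t(\ob)|\le20\tau/m$. We may therefore assume that $\tau\le m/20$.

Given the types $\sigma_i=\pm1$ of the submarkets, the probability of $\ob$ is a constant multiple of $\prod_i(1+\sigma_it_i)$. We may assume that the constant is positive. For a node $v$ of the block, let $\tau_v$ be the sum of $|t_i|$ over the submarkets below $v$. For $s\in\mathbb Z$, let $\Phi_v^\pm(s)$ be the mean of $\prod(1+\sigma_it_i)$ over these submarkets, taken over the hidden data below $v$, when the type is $\pm$ and the walk is at $s$ at the node $v$.

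\emph{Step 1: $\log\Phi_v^\pm$ is Lipschitz with constant $3\tau_v/m$.} First let $v$ be an end node of the block. Then $\Phi_v^+=\Phi_v^-$. Among the $4m$ submarkets below $v$, at least $m$ have each type. Fewer than $m$ of the $t_i$ have modulus $1$, so $\Phi_v^\pm>0$. Changing $s$ by $1$ either changes nothing, or amounts to switching the type of one submarket $j$, chosen uniformly among at least $m$. Since
$$1-\sigma_jt_j\ge(1-2|t_j|)(1+\sigma_jt_j),$$
we get $\Phi_v^\pm(s')\ge(1-2\tau_v/m)\Phi_v^\pm(s)$ whenever $|s'-s|=1$. This proves the claim at end nodes.

Any other node $v$ has four children $c=(\alpha,\beta)$. Writing $\epsilon_+(c):=\alpha$ and $\epsilon_-(c):=\beta$, we have
\begin{equation}\label{tree}
\Phi_v^\pm(s)=\frac12\sum_{e=\pm1}\prod_c\Phi_c^\pm\big(s+e\,\epsilon_\pm(c)\big).
\end{equation}
As $\tau_v=\sum_c\tau_c$, the claim follows by induction.

\emph{Step 2: comparison of the types.} Put $\Theta_v:=\sup_s|\log\Phi_v^+(s)-\log\Phi_v^-(s)|$. Replacing each $\Phi_c^+$ by $\Phi_c^-$ in the formula \eqref{tree} for $\Phi_v^+$ changes its logarithm by at most $\sum_c\Theta_c$. Now write $\Phi_c^-(s\pm1)=n_c(1\pm r_c)$. By Step 1, $|r_c|\le3\tau_c/m$. After the replacement, the right-hand sides of \eqref{tree} for the two types are
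$$\Big(\prod_cn_c\Big)\Big(1+\sum_{c<c'}\epsilon_\pm(c)\epsilon_\pm(c')r_cr_{c'}+\prod_c\epsilon_\pm(c)r_c\Big),$$
because the terms of odd degree cancel. Put
$$\varrho:=\sum_{c<c'}|r_cr_{c'}|\le\frac9{2m^2}\Big(\tau_v^2-\sum_c\tau_c^2\Big)\le\frac1{80}.$$
The last bracket in each of the two expressions is within $\varrho+\varrho^2$ of $1$. So their logarithms differ by at most $3\varrho$, and
$$\Theta_v\le\sum_c\Theta_c+\frac{14}{m^2}\Big(\tau_v^2-\sum_c\tau_c^2\Big).$$
Since $\Theta_v=0$ at the end nodes, induction gives $\Theta_v\le14\tau_v^2/m^2$. At the root this yields $|t(\ob)|\le\tanh(7\tau^2/m^2)\le20\tau/m$.
\end{proof}

\subsection{Proof of the lower bounds in Theorem \ref{thmTri}}
Take $k:=\lfloor\log\log(1/\e)\rfloor$ in case (2). In case (3), take $k:=\lfloor c_0\log(1/\e)\rfloor$ with $c_0>0$ small. Take $m:=\lfloor T^{2/5}\rfloor$. Precede the market of level $k$ by one period in which the stocks return $z_k$ for sure. For small $\e$ and $T\ge1/\e$, the resulting markets belong to $\mathcal M(T,d,M_0)$, and $m/20\ge T^{1/3}$. By Lemma \ref{lemSignal}, the values $u(1)$ of the two types differ by more than $6\e$.

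Consider a test that makes at most $Q$ simulator calls and finds the type with probability at least $2/3$, under both $P_k^+$ and $P_k^-$. The simulated states do not depend on the hidden data. Condition on the randomness that generates them, and on the test's own randomness. The possible runs of the test then correspond to a partition of the hidden data by observations of size at most $Q$. Summing the bound of Lemma \ref{lemHide} over this partition, we see that the laws of the answer under the two types differ by at most $Q(20/m)^k$ in total variation. Hence
\begin{equation}\label{test}
Q\ge\tfrac13(m/20)^k\ge\tfrac13T^{k/3}.
\end{equation}
An estimate of $u(1)$ within $3\e$ provides such a test. This proves the lower bounds for estimating the value.

Finally, suppose that an $\e$-optimal algorithm has cost $\mathcal K$. Run it along a simulated path, which takes at most $\mathcal K+T$ calls. Record
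$$W:=U\big(\min\{\delta+(1-\delta)X_T,\,1/\delta\}\big),\qquad\delta:=(\e/2M)^{\max(1,1/c_1)}.$$
We have $0\le u(1)\le M$. By concavity, mixing with the num\'eraire leaves an expected utility of at least $u(1)-\e-\delta M$. The cap at $1/\delta$ costs at most $\delta^{c_1}M$. So $\E[W]\in[u(1)-2\e,u(1)]$. Also $|W|\le\delta^{-\max(1,c_2)}$. By Chebyshev's inequality, the average of $\e^{-C}$ independent runs is within $3\e$ of $u(1)$ with probability at least $2/3$. Now \eqref{test} gives $(\mathcal K+T)\e^{-C}\ge T^{k/3}/3$. Since $1/\e\le T$, we conclude that $\mathcal K\ge T^{k/4}$ for small $\e$.\qed

\subsection*{On the scope of the results}
\begin{enumerate}
\item The condition $D(Z_0)<\infty$ is used only in section \ref{secConv}. In sections \ref{secNear} and \ref{secCompl} the truncation makes it automatic.
\item Theorems \ref{thmAlg} and \ref{thmTri} concern trading at $T$ given dates. They apply to every continuous-time model that can be simulated at these dates and meets the stated moment bounds. We do not estimate the loss due to discrete rebalancing.
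\item The exponents in Theorem \ref{thmTri} are determined up to constant factors. We have not tried to optimize these factors, and we make no claim about the practical speed of the nested simulation.
\end{enumerate}

\end{document}
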